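\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\Tr{\mathrm{tr}}
\def\rk{\mathrm{rk}}
\def\Id{\mathrm{Id}}
\def\Scal{\mathrm{scal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\ch{\mathrm{ch}}
\def\im{\mathrm{im}\,}
\def\op{\mathrm{op}}
\def\PP{\mathbb{P}}
\def\db{\bar\partial}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A note on Chow stability of the Projectivisation of Semistable Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Keller and Ross stated that the projectivisation of a Gieseker stable bundle
with locally free Jordan-H\"older quotients, over a base with constant scalar
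curvature and discrete automorphisms, is Chow stable when the fibres are small.
We show that this is false, by an example over a product of two curves. We then
give a short proof of the necessary and sufficient numerical condition that
replaces it. This recovers Seyyedali's theorem and the examples of Keller and
Ross.
\end{abstract}

\section{Introduction}

Let $(B,L)$ be a polarised manifold of dimension $b$ and $E$ a vector bundle of
rank $r$ on $B$. We ask when $\pi\colon\PP(E)\to B$ is Chow stable with respect
to
$$\mathcal L_k=\mathcal O_{\PP(E)}(1)\otimes\pi^*L^k,\qquad k\gg0.$$

For rank two bundles on a curve, I.\ Morrison \cite{M} showed that stability of
$E$ is sufficient. Building on work of S.K.\ Donaldson \cite{D1}, R.\ Seyyedali
\cite{S} extended this to Mumford stable bundles of any rank over a base with
discrete automorphisms and a constant scalar curvature K\"ahler (cscK) metric.
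J.\ Keller and J.\ Ross \cite{KR} then considered semistable bundles, under the
following assumption.
\begin{itemize}
\item[$(\mathcal A)$] The group $\Aut(B,L)/\mathbb C^*$ is discrete, $c_1(L)$
contains a cscK metric, and $E$ has a filtration by subbundles whose quotients
$G_1,\dots,G_\ell$ are Mumford stable bundles of slope $\mu(E)$.
\end{itemize}
Their main theorem \cite[Theorem 1]{KR} asserts that if $(\mathcal A)$ holds and
$E$ is Gieseker stable, then $(\PP(E),\mathcal L_k)$ is Chow stable for $k\gg0$.

This note began as a search for a simpler proof of that statement. We do not
give one, because the statement is false.

\begin{theorem}\label{thm:counter}
On the product of a curve of genus $5$ and a curve of genus $2$ there are a
polarisation $L$ and a Gieseker stable bundle $E$ of rank $2$ satisfying
$(\mathcal A)$, such that $(\PP(E),\mathcal L_k)$ is not Chow semistable for any
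sufficiently large $k$.
\end{theorem}

What we prove instead is the exact criterion under the same assumption. Write
$F(k)=F\otimes L^k$, define the Segre classes by $\sum s_i(E)=c(E^*)^{-1}$, and
set
$$v_k(F)=\frac{\sum_{i=0}^b i!\,\ch_i(F(k)).s_{b-i}(E(k))}{(b+r)\,s_b(E(k))},
\qquad
\theta_k(F)=v_k(F)-\frac{\chi(F(k))}{\chi(E(k))}.$$
Thus $\theta_k(F)$ is linear in $\ch(F)$ and is a rational function of $k$.

\begin{theorem}\label{thm:main}
Assume $(\mathcal A)$. Then $(\PP(E),\mathcal L_k)$ is Chow stable for all
sufficiently large $k$ if and only if every subbundle $0\ne F\subsetneq E$ with
$\mu(F)=\mu(E)$ satisfies
\begin{equation}\label{eq:stab}
\theta_k(F)>0\quad\text{for }k\gg0.
\end{equation}
\end{theorem}

Gieseker's inequality is \eqref{eq:stab} with $\rk(F)/r$ in place of $v_k(F)$.
The difference between these two numbers can be as large as the margin in that
inequality, and this is the source of Theorem \ref{thm:counter}. For Mumford
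stable $E$ the condition is empty and we recover Seyyedali's theorem. The
statement of Keller and Ross also survives in the following case, which includes
their examples.

\begin{corollary}\label{cor:surface}
Assume $(\mathcal A)$, with $B$ a surface and $E$ Gieseker stable. Suppose that
$$\big(K_B+c_1(E)\big).\big(c_1(F)/\rk(F)-c_1(E)/r\big)\ge0$$
for every nonzero subbundle $F$ of slope $\mu(E)$. (This is automatic if
$K_B+c_1(E)$ is numerically proportional to $L$.) Then $(\PP(E),\mathcal L_k)$
is Chow stable for $k\gg0$.
\end{corollary}

The closest result we know to Theorem \ref{thm:main} is that of A.\ Ortu and
L.M.\ Sektnan \cite{OS}, who characterise the existence of cscK metrics on
$\PP(E)$ by the Futaki invariants of subbundles. That concerns high powers of
$\mathcal L_k$, and gives a different inequality. As in \cite{OS} and the
related works \cite{ST,DMS,Del}, we perturb from the graded bundle
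$\bigoplus G_i$ and meet a finite dimensional obstruction, which resembles
King's moment map equation for quivers \cite{Ki}. We remove it using Brouwer's
fixed point theorem and a finite dimensional form of the spectral projection
argument of Uhlenbeck-Yau \cite{UY}. The use of almost balanced embeddings is
due to Donaldson \cite{D1}, and was adapted to $\PP(E)$ by Seyyedali \cite{S}.

The proof is short because all estimates are allowed to lose a fixed power of
$k$, and because convexity gives stability directly from an almost balanced
embedding. It needs neither Leung's almost Hermitian-Einstein metrics \cite{L},
nor a moment map flow, nor an implicit function theorem, and it uses no result
of \cite{KR} or \cite{S}. A reader interested only in Theorem \ref{thm:counter}
needs just Theorem \ref{thm:zhang}, Lemma \ref{lem:split}, Proposition
\ref{prop:weight} and Section \ref{sec:ex}.\medskip

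\noindent{\bf Conventions}: Points of $\PP(E)$ are hyperplanes, so
$H^0(\mathcal L_k)=H^0(E(k))$. Subbundles have locally free quotient. Curvature
forms include the factor $\sqrt{-1}/2\pi$. We write $\tau=\Tr/r$ on $\End(E)$,
and $[u]^0=u-\tau(u)\Id$. References to \cite{KR} are to the arXiv version.

\section{Preliminaries}

\subsection{Almost balanced embeddings and Chow stability}

Let $X\subset\PP^{N-1}$ be smooth of dimension $n$, and $d\mu$ its Fubini-Study
volume form scaled to have mass one. Put
$$M_{ij}=\int_X\frac{z_i\bar z_j}{|z|^2}\,d\mu .$$
The embedding is \emph{balanced} if $NM=\Id$. A hermitian matrix $A$ defines a
function $H_A=\langle Az,z\rangle/|z|^2$ and a holomorphic vector field $\xi_A$
on $\PP^{N-1}$. We scale norms so that $|\xi_A|^2=H_{A^2}-H_A^2$, and write
$\xi_A^\top,\xi_A^\perp$ for the components tangent and normal to a
submanifold. Set
$$f_A(t)=\int_{e^{tA}X}H_A\,d\mu,\qquad\text{so that}\quad f_A(0)=\Tr(AM).$$
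Up to a positive factor, $f_A$ is the derivative of the logarithm of Zhang's
norm of the Chow point. The Hilbert-Mumford criterion therefore takes the
following form (\cite{Zh,PS1,PS2}; see also \cite{D2}).

\begin{theorem}[Zhang, Phong-Sturm]\label{thm:zhang}
We have $f_A'(t)=2\int_{e^{tA}X}|\xi_A^\perp|^2d\mu$. The variety $X$ is Chow
stable (resp.\ semistable) if and only if $f_A(\infty)>0$ (resp.\ $\ge0$) for
all nonzero trace free hermitian $A$ with rational eigenvalues.
\end{theorem}

The first half of the next proof is a crude form of an estimate of Phong-Sturm
\cite{PS2}. The second half uses a robustness property of Kempf-Ness functions
that is familiar in optimisation \cite{BFG}.

\begin{proposition}\label{prop:criterion}
Let $(X,\Omega_0)$ be a compact K\"ahler manifold on which no nonzero
holomorphic vector field is annihilated by all holomorphic $1$-forms. There are
$c,d>0$ with the following property. Suppose that $X\subset\PP^{N-1}$ is an
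embedding with induced K\"ahler form $\Omega$, and that for some $\lambda\ge N$
$$\Omega\ge\lambda^{-1}\Omega_0,\qquad\|\Omega\|_{C^2(\Omega_0)}\le\lambda,
\qquad\|NM-\Id\|_\op\le c\lambda^{-d}.$$
Then the embedding is Chow stable.
\end{proposition}

\begin{proof}
Write $\lesssim$ for an inequality that holds up to a fixed constant times a
fixed power of $\lambda$. In this sense the $L^2$ norms defined by
$(\Omega,d\mu)$ and by $\Omega_0$ are equivalent. In particular the Poincar\'e
inequality holds for functions of $d\mu$-mean zero. Let $A$ be trace free and
hermitian with $\|A\|_\op=1$, and put $\xi=\xi_A$.

The curvature of $\Omega$ is $\lesssim1$, so by the Gauss equation the same is
true of the second fundamental form of $X$. As $\xi$ is holomorphic,
$\db\xi^\top$ is, up to sign, the adjoint of that form applied to $\xi^\perp$.
Hence $\|\db\xi^\top\|\lesssim\|\xi^\perp\|$.

Let $\gamma_j$ be a basis of the holomorphic $1$-forms. Since $\xi^\top$ is the
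$(1,0)$-gradient of $H_A|_X$, the mean of $\gamma_j(\xi^\top)$ is a multiple of
$\int\gamma_j\wedge\db H_A\wedge\Omega^{n-1}=0$. So
$\|\gamma_j(\xi^\top)\|\lesssim\|\gamma_j(\db\xi^\top)\|\lesssim\|\xi^\perp\|$.
By ellipticity and the hypothesis on $X$, every smooth $(1,0)$ vector field
$\zeta$ satisfies $\|\zeta\|\le C(\|\db\zeta\|+\sum\|\gamma_j(\zeta)\|)$ with
respect to $\Omega_0$. Therefore $\|\xi^\top\|\lesssim\|\xi^\perp\|$.

Put $A'=A-f_A(0)\Id$. Then $H_{A'}$ has mean zero, so
$\|H_{A'}\|\lesssim\|\xi^\top\|$. Taking $c\le1/2$ we have $M\ge\Id/2N$, and
$\Tr(A'^2)\ge\Tr(A^2)\ge1$. Thus
$$\frac1{2N}\le\Tr(A'^2M)=\|\xi\|^2+\|H_{A'}\|^2\lesssim\|\xi^\perp\|^2
=\frac12f_A'(0).$$

The map $e^{tA}$ preserves $\xi$, and for $t\ge0$ it multiplies the squared
length $|z\wedge v|^2/|z|^4$ of a tangent vector by at least $e^{-8t}$. So
$f_A'(t)\ge e^{-8(n+1)t}f_A'(0)$. Since $A$ is trace free,
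$|f_A(0)|\le\|NM-\Id\|_\op$. Integrating,
$$f_A(\infty)\ge\frac{f_A'(0)}{8(n+1)}-c\lambda^{-d},$$
which is positive for suitable $c$ and $d$.
\end{proof}

\subsection{Fibre integrals}

From now on $X=\PP(E)$ and $n=b+r-1$. Fix a hermitian metric on $E(k)$, with
curvature $\Theta_k$. For an endomorphism $u$ let $\hat u=\Tr(u\Pi)$, a function
on $X$, where $\Pi$ is the orthogonal projection onto the normal line to the
hyperplane. In the splitting of $TX$ given by the Chern connection, the induced
metric on $\mathcal L_k$ has curvature
\begin{equation}\label{eq:Omega}
\Omega=\Omega_{\rm fib}+\hat\Theta_k,\qquad\text{so}\quad
\Omega^n=\tbinom nb\,\Omega_{\rm fib}^{r-1}\wedge\hat\Theta_k^{\,b},
\end{equation}
where $\Omega_{\rm fib}$ is the fibrewise Fubini-Study form. We again write
$d\mu=\Omega^n/\int\Omega^n$.

If $e_1,\dots,e_r$ are the coordinate projections of an orthonormal frame, then
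$t=(\hat e_1,\dots,\hat e_r)$ is uniformly distributed on the standard simplex
$\Delta$. The fibre average of a monomial $t^a$ is
$(r-1)!\,a!/(|a|+r-1)!$. In particular the averages of $\hat u$ and
$\hat u\hat v$ are
\begin{equation}\label{eq:averages}
\tau(u)\qquad\text{and}\qquad\frac{\Tr(uv)+\Tr(u)\Tr(v)}{r(r+1)}.
\end{equation}

\begin{lemma}\label{lem:split}
Give the smooth bundle $E(k)$ a holomorphic structure and a metric for which it
is an orthogonal holomorphic sum $F(k)\oplus G(k)$, and let $p$ be the
projection onto $F(k)$. Let $x_1,\dots,x_r$ be the Chern roots of $E(k)$, the
first $\rk(F)$ being those of $F(k)$. Then
\begin{equation}\label{eq:simplex}
\int_X\hat p\,d\mu
=\frac{\int_B\int_\Delta(t_1+\dots+t_{\rk(F)})(\sum t_ix_i)^b\,dt}
{\int_B\int_\Delta(\sum t_ix_i)^b\,dt}=v_k(F).
\end{equation}
In particular $v_k(E)=1$ and $\theta_k(E)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Omega} the fibre integrals of $\hat p\,\Omega^n$ and $\Omega^n$ are
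invariant polynomials in the curvatures of $F(k)$ and $G(k)$. Evaluating them on
diagonal matrices and applying Chern-Weil theory gives the first equality. The
class $s_i=s_i(E(k))$ is the complete symmetric polynomial of degree $i$ in the
roots. By the formula for monomials, the averages of $(\sum t_ix_i)^b$ and
$t_j(\sum t_ix_i)^b$ are
$$\frac{(r-1)!\,b!}{(b+r-1)!}\,s_b\qquad\text{and}\qquad
\frac{(r-1)!\,b!}{(b+r)!}\sum_{i=0}^bx_j^is_{b-i}.$$
Summing over $j\le\rk(F)$ gives the second equality.
\end{proof}

\subsection{Density of States Expansion}

Let $h_L$ be a metric on $L$ with cscK curvature $\omega$. Let $\omega_\phi$ be
the curvature of $h_Le^{-\phi}$, and put $dV_\phi=\omega_\phi^b/\int\omega^b$
and $dV=dV_0$. Fix a metric $h_0$ on the smooth bundle $E$.

Given a holomorphic structure $\db$ on $E$, with Chern curvature $\Theta$, let
$\sigma_1,\dots,\sigma_N$ be a basis of $H^0(E(k))$ that is orthonormal for
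$h_0\otimes(h_Le^{-\phi})^k$ and $dV_\phi$. The normalised \emph{Bergman
endomorphism} is
$$B_k=\frac rN\sum_i\sigma_i\otimes\sigma_i^*.$$
We use its expansion, due to Catlin, Zelditch and Wang among others, in the
uniform version of Dai-Liu-Ma \cite[Theorems 1.1 and 1.3]{DLM}.

\begin{theorem}\label{thm:bergman}
For all $q$ and $l$,
$$B_k=\Id+k^{-1}A_1+\dots+k^{-q}A_q+O_{C^l}(k^{-q-1}),$$
uniformly as $(\db,\phi)$ ranges over a $C^\infty$-bounded set with
$\omega_\phi\ge\omega/2$. The $A_j$ are polynomials in $\Theta$, the curvature
of $\omega_\phi$ and their covariant derivatives, and
$A_1=\Lambda_{\omega_\phi}\Theta+(\frac12\Scal(\omega_\phi)+{\rm const})\Id$.
\end{theorem}

On such a set the higher cohomology of $E(k)$ vanishes for uniformly large $k$,
by Nakano's theorem.

\section{Construction of almost balanced embeddings}

In this section we assume $(\mathcal A)$ and \eqref{eq:stab}, and prove Chow
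stability. We fix an integer $q\ge2b$, to be chosen at the very end. Constants
$C,c$ and thresholds for $k$ may depend on $q$.

\subsection{From the bundle to its projectivisation}

Given $(\db,\phi)$, the sections $\sigma_i'=(r/N)^{1/2}B_k^{-1/2}\sigma_i$ are
holomorphic for the isomorphic structure
$\db'=B_k^{-1/2}\circ\db\circ B_k^{1/2}$, and they satisfy
$\sum\sigma_i'\otimes\sigma_i'^*=\Id$. So in the embedding of $\PP(E,\db')$ that
they define, the Fubini-Study form is the form $\Omega$ of \eqref{eq:Omega} for
$\db'$, and $z_i\bar z_j/|z|^2=\hat u$ with $u=\sigma_i'\otimes\sigma_j'^*$.

Define a hermitian endomorphism $\Psi_k$ by requiring
$\int_X\hat u\,d\mu=\int_B\tau(u\Psi_k)\,dV_\phi$ for all endomorphisms $u$.
Then
\begin{equation}\label{eq:M}
NM_{ij}-\delta_{ij}
=\int_B\big\langle B_k^{-1/2}(\Psi_k-B_k)B_k^{-1/2}\sigma_i,\sigma_j\big\rangle
\,dV_\phi .
\end{equation}
We therefore want to make
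$$\mathcal T_k=k\,(B_k-\Psi_k)\,dV_\phi/dV$$
small. With the inner product $\langle u,v\rangle=\int_B\tau(uv^*)\,dV$, we have
$\langle\mathcal T_k,\Id\rangle=0$.

By \eqref{eq:Omega}, $\Psi_k$ is a polynomial in the curvature of $\db'$, which
is $\Theta+O(k^{-1})$. By \eqref{eq:averages}, its expansion begins
$$\Psi_k=\Id+k^{-1}\Big(\frac{\Lambda_{\omega_\phi}\Theta
+\Tr(\Lambda_{\omega_\phi}\Theta)\Id}{r+1}+{\rm const}\cdot\Id\Big)+\cdots.$$
Theorem \ref{thm:bergman} now gives a uniform expansion
\begin{equation}\label{eq:T}
\mathcal T_k=\sum_{j<q}k^{-j}T_j(\db,\phi)+O(k^{-q}),
\end{equation}
where, with $\bar S$ the mean scalar curvature,
$$T_0=\Big(\frac r{r+1}[\Lambda_{\omega_\phi}\Theta]^0
+\frac12(\Scal(\omega_\phi)-\bar S)\Id\Big)\frac{dV_\phi}{dV}.$$
Each $T_j$ is $dV_\phi/dV$ times a polynomial in the curvatures and their
covariant derivatives. We fix these formulae, take their hermitian parts, and
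use them to define $T_j$ also when $\db$ is not integrable. The $T_j$ commute
with unitary gauge transformations.

\subsection{The graded bundle}

By the Donaldson-Uhlenbeck-Yau theorem \cite{UY} each $G_i$ has a
Hermitian-Einstein metric. Let $h_0$ be the sum of these metrics on
$E_0=\bigoplus G_i$, and let $\db_0$ and $\nabla_0$ be the holomorphic structure
and Chern connection of $E_0$. The algebra $\fg=H^0(\End E_0)$ consists of the
parallel endomorphisms, and is a product of matrix algebras. Let $K$ be its
unitary group and $\fh$ the space of its trace free hermitian elements.

We can write $E=(E_0,\db_0+\alpha)$ with $\alpha=(\alpha_{ij})_{i<j}$ strictly
upper triangular. Let $u$ have nonzero blocks only where $j-i=e$, with $e\ge1$.
Conjugating by $\Id+u$ subtracts $\db_0u$ from those blocks of $\alpha$, and
leaves the blocks with $j-i<e$ unchanged. By the Hodge decomposition and
induction on $e$, we may assume $\db_0^*\alpha=0$.

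Let $W$ be the span of $\fg\alpha\fg$, a finite dimensional space of
$\db_0^*$-closed forms, with the $L^2$ norm $|\cdot|$. Put
$\eta_0=\bigoplus(-i)\Id_{G_i}$. Conjugating by $e^{-s\eta_0}$ for large $s$
makes $\alpha$ as small as we wish, and does not change $W$.

Define $m\colon W\to\fh$ by
$\langle m(\beta),\eta\rangle=\langle[\eta,\beta],\beta\rangle$ for all
hermitian $\eta\in\fg$. Then
\begin{equation}\label{eq:null}
|m(\beta)|\ge c|\beta|^2\quad\text{whenever }\beta=g\alpha g^{-1}
\text{ with }g\in\fg\text{ invertible.}
\end{equation}
Indeed, by Gram-Schmidt $g$ is an element of $K$ times an upper triangular
element of $\fg$. So we may take $\beta$ strictly upper triangular, and then
$\langle m(\beta),\eta_0\rangle\ge|\beta|^2$.

That the endomorphisms of $E$ lie in $\fg$, as shown in the next proof, is known
from \cite{BS,Del}.

\begin{lemma}\label{lem:fields}
The manifold $X$ satisfies the hypothesis of Proposition \ref{prop:criterion}.
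\end{lemma}

\begin{proof}
We first show that $E$ is simple. Write a holomorphic endomorphism of $E$ as
$u=u_0+u_1$ with $u_0\in\fg$ and $u_1\perp\fg$, so that
$\db_0u_1+[\alpha,u_0]+[\alpha,u_1]=0$. The middle term lies in $W$, and so is
orthogonal to the first. Hence
$\|\db_0u_1\|\le\|[\alpha,u_1]\|\le C|\alpha|\,\|\db_0u_1\|$. Taking $\alpha$
small, we get $u\in\fg$. If $u$ is nonzero and not invertible, then its kernel
and image are parallel subbundles of $E_0$. They are therefore proper nonzero
subbundles of $E$ of slope $\mu(E)$. But
$\theta_k(\ker u)+\theta_k(\im u)=\theta_k(E)=0$, contrary to \eqref{eq:stab}.

Now take a holomorphic vector field on $X$ annihilated by all holomorphic
$1$-forms. It descends to a field $\zeta$ on $B$ with the same property. So
$\int\gamma\wedge\iota_\zeta\omega\wedge\omega^{b-1}=0$ for all holomorphic
$1$-forms $\gamma$, and $\iota_\zeta\omega$ is $\db$-exact. Thus $\zeta$ lifts
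to $L$, and vanishes by $(\mathcal A)$. The original field is then vertical, so
it is given by a trace free holomorphic endomorphism of $E$, and is zero.
\end{proof}

\subsection{Perturbation Argument}

Let $U$ be the space of smooth hermitian endomorphisms orthogonal to $\fg$, and
$Q$ the orthogonal projection onto $U$. Write $w\in U$ as $\psi+\phi\,\Id$ with
$\psi$ trace free. To a pair $(\beta,w)\in W\times U$ we associate the data
\begin{equation}\label{eq:data}
(\db,\phi),\qquad\db=e^\psi\circ(\db_0+\beta)\circ e^{-\psi},
\end{equation}
and we put $T(\epsilon,\beta,w)=\sum_{j<q}\epsilon^jT_j(\db,\phi)$.

\begin{lemma}\label{lem:perturb}
There is a smooth $K$-equivariant map $w(\epsilon,\beta)\in U$, defined near
$0\in\mathbb R\times W$, such that in every $C^l$ norm
$$w=O(|\epsilon|+|\beta|^2),\qquad
QT(\epsilon,\beta,w)=O\big((|\epsilon|+|\beta|)^{2q}\big).$$
The component $\nu(\epsilon,\beta)\in\fh$ of $T(\epsilon,\beta,w)$ is smooth and
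$K$-equivariant. For some $\kappa>0$, the difference $\rho=\nu-\kappa m$
satisfies
\begin{equation}\label{eq:rho}
|\rho|\le C(|\epsilon|+|\beta|^3),\qquad
|\nabla^2_\beta\rho|\le C(|\epsilon|+|\beta|).
\end{equation}
\end{lemma}

\begin{proof}
We have $T(0,0,0)=0$. The derivative of $T$ in $w$ at this point is
$$Dw=a_1\nabla_0^*\nabla_0\psi+P\phi+a_2(\mathbb L\phi)\Id,$$
where $a_1,a_2$ are nonzero constants, $\mathbb L$ is the Lichnerowicz operator,
and $P\phi$ is trace free. Moreover $P\phi\perp\fh$, because for $\eta\in\fh$
the form $\Tr(\eta\Theta)$ is closed on $E_0$, so that
$\int\Tr(\eta\Theta)\wedge\omega_\phi^{b-1}$ does not depend on $\phi$. The
kernel of $\nabla_0^*\nabla_0$ is $\fg$, and by $(\mathcal A)$ the kernel of
$\mathbb L$ consists of the constants. Hence the triangular operator $D$ is an
isomorphism from $U$ to $U$.

Since $\db_0^*\beta=0$, the K\"ahler identities show that replacing $\db_0$ by
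$\db_0+\beta$ adds no linear term to $\Lambda_\omega\Theta$. It adds only a
positive multiple of $\sum_j[\beta_j,\beta_j^*]$, where
$\beta=\sum\beta_jd\bar z_j$ in a unitary coframe. So $T(0,\beta,0)$ is
quadratic in $\beta$, and its component in $\fh$ is $\kappa m(\beta)$ with
$\kappa>0$.

Put $w_0=0$ and $w_{i+1}=w_i-D^{-1}QT(\epsilon,\beta,w_i)$. By Taylor's theorem
and induction, in every $C^l$ norm,
$$w_i=O(|\epsilon|+|\beta|^2),\qquad
QT(\epsilon,\beta,w_i)
=O\big((|\epsilon|+|\beta|^2)(|\epsilon|+|\beta|)^i\big).$$
Take $w=w_{2q}$. Each of the finitely many steps is smooth and equivariant. At
$\epsilon=0$ we have $T(0,\beta,w)=T(0,\beta,0)+Dw+O(|\beta|^3)$ and
$Dw\perp\fh$. So $\rho(0,\beta)=O(|\beta|^3)$, which implies \eqref{eq:rho}.
\end{proof}

It remains to find a zero of $\nu_k=\nu(k^{-1},\cdot)$ in the orbit of $\alpha$.
Call $\beta\in W$ \emph{integrable} if $\db_0\beta+\beta\wedge\beta=0$. The link
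between $\nu_k$ and $\theta_k$ is the following inequality.

\begin{lemma}\label{lem:key}
There is an exponent $\gamma\in(0,1]$, independent of $q$, with the following
property. If $\delta$ is small and $k$ is large, then for every integrable
$\beta$ with $|\beta|\le\delta$ and every orthogonal projection $p\in\fg$,
$$\langle\nu_k(\beta),p\rangle\ge
k\,\theta_k(\ker p)-C|(1-p)\beta p|^\gamma-Ck^{-q}.$$
\end{lemma}

\begin{proof}
The projections form finitely many $K$-orbits, so we may fix $p$. Put
$y(\beta)=\langle\nu_k(\beta),p\rangle$, and write
$\beta=\beta_0+\beta_++\beta_-$ with $\beta_+=p\beta(1-p)$ and
$\beta_-=(1-p)\beta p$. Then
$\langle m(\beta),p\rangle=|\beta_+|^2-|\beta_-|^2$. By equivariance under
$1-2p\in K$, the function $\langle\rho,p\rangle$ is even in $\beta_++\beta_-$.
So by \eqref{eq:rho} its values at $\beta$ and $\beta_0$ differ by at most
$\kappa(|\beta_+|^2+|\beta_-|^2)$, once $\delta$ is small and $k$ is large.
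Hence
$$y(\beta)\ge y(\beta_0)-2\kappa|\beta_-|^2 .$$

Integrability of $\beta$ gives
$$\db_0\beta_0+\beta_0\wedge\beta_0
=-\beta_+\wedge\beta_--\beta_-\wedge\beta_+=O(|\beta_-|).$$
Recall \L ojasiewicz's inequality \cite[Section 2.6]{BCR}: on a compact set, the
distance to the (nonempty) zero set of a real polynomial map $I$ is at most
$C|I|^\gamma$ for some $\gamma\in(0,1]$. Apply it to the integrability equation
on the unit ball of the subspace of $W$ commuting with $p$. We obtain an
integrable $\beta_1$ commuting with $p$, such that
$|\beta_1-\beta_0|\le C|\beta_-|^\gamma$. Here $\gamma$ depends only on $W$ and
$p$. Choosing the nearest such $\beta_1$ we have $|\beta_1|\le2\delta$, since
$0$ is integrable. As $y$ is Lipschitz uniformly in $k$,
$$y(\beta)\ge y(\beta_1)-C|\beta_-|^\gamma .$$

Finally, $w(k^{-1},\beta_1)$ commutes with $p$ by equivariance. So for the
corresponding data \eqref{eq:data}, the operators $\db$, $B_k$ and $\db'$ all
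commute with $p$. Then $\int\tau(pB_k)\,dV_\phi=\chi((\im p)(k))/\chi(E(k))$,
while $\int\tau(p\Psi_k)\,dV_\phi=v_k(\im p)$ by Lemma \ref{lem:split}. Thus
$$\langle\mathcal T_k,p\rangle=-k\,\theta_k(\im p)=k\,\theta_k(\ker p).$$
By \eqref{eq:T} and $\langle\mathcal T_k,\Id\rangle=0$, this equals
$y(\beta_1)+O(k^{-q})$.
\end{proof}

\begin{proposition}\label{prop:zero}
Put $R=2br\gamma^{-1}\log k$. For $k\gg0$ there is an $\eta\in\fh$ with
$|\eta|<R$ such that $\beta=e^\eta\alpha e^{-\eta}$ satisfies $\nu_k(\beta)=0$
and $|\beta|\le Ck^{-1/2}$.
\end{proposition}

\begin{proof}
Fix a small $\delta$ and arrange that $|\alpha|<\delta$. Let $\beta^\flat$ be
the radial retraction of $\beta=e^\eta\alpha e^{-\eta}$ onto the ball of radius
$\delta$. Apply Brouwer's theorem to the map
$\eta\mapsto\eta-\nu_k(\beta^\flat)$, followed by radial retraction onto the
ball $|\eta|\le R$. We get $\eta$ with
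\begin{equation}\label{eq:brouwer}
\nu_k(\beta^\flat)=-t\eta,\qquad t\ge0,\qquad t=0\ \text{ unless }|\eta|=R.
\end{equation}

Suppose $|\beta|\ge\delta$. By \eqref{eq:null} and \eqref{eq:rho} we have
$|\rho(k^{-1},\beta^\flat)|<\kappa|m(\beta^\flat)|$ for $\delta$ small and $k$
large. So $\langle\nu_k(\beta^\flat),m(\beta)\rangle>0$. On the other hand, the
function $s\mapsto|e^{s\eta}\alpha e^{-s\eta}|^2$ is convex, with derivative
$2\langle\eta,m(\beta)\rangle$ at $s=1$. Thus
$2\langle\eta,m(\beta)\rangle\ge|\beta|^2-|\alpha|^2>0$, contradicting
\eqref{eq:brouwer}. Hence $|\beta|<\delta$ and $\beta^\flat=\beta$.

Suppose $|\eta|=R$. As $\eta$ is trace free and has at most $r$ eigenvalues, two
consecutive eigenvalues differ by at least $R/r$. Let $p\in\fg$ be the spectral
projection for the eigenvalues above this gap. Then $p\ne0,1$ and
$\langle\eta,p\rangle\ge0$. Moreover
$$|p\alpha(1-p)|\le e^{-R/r}|\beta|,\qquad
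|(1-p)\beta p|\le e^{-R/r}|\alpha|,\qquad e^{-R/r}=k^{-2b/\gamma}.$$
The projections form finitely many compact $K$-orbits. So for large $k$ the
first inequality forces the orbit of $p$ to contain some $p'$ with
$p'\alpha(1-p')=0$. Then $\ker p'$ is a proper nonzero holomorphic subbundle of
$E$, of slope $\mu(E)$ and with the same Chern character as $\ker p$. Only
finitely many Chern characters occur, and the denominator of $\theta_k$ has
degree at most $2b$ in $k$. So \eqref{eq:stab} gives
$\theta_k(\ker p)\ge ck^{-2b}$. By the second inequality and Lemma
\ref{lem:key},
$$\langle\nu_k(\beta),p\rangle\ge ck^{1-2b}-Ck^{-2b}-Ck^{-q}>0,$$
again contradicting \eqref{eq:brouwer}.

Thus $|\eta|<R$ and $\nu_k(\beta)=0$. Now \eqref{eq:null} and \eqref{eq:rho}
give $|\beta|^2\le C(k^{-1}+|\beta|^3)$, and the bound on $\beta$ follows as
$\delta$ is small.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}]
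Take $\eta,\beta$ from Proposition \ref{prop:zero}, and the data \eqref{eq:data}
given by $w=w(k^{-1},\beta)$. These data are integrable and bounded in
$C^\infty$. The component of $T(k^{-1},\beta,w)$ in $U$ is $O(k^{-q})$ by Lemma
\ref{lem:perturb}, and its component in $\fh$ is zero. Since
$\langle\mathcal T_k,\Id\rangle=0$, \eqref{eq:T} gives $\mathcal T_k=O(k^{-q})$.
So by \eqref{eq:M},
$$\|NM-\Id\|_\op=O(k^{-q-1}).$$

The operators $\db'$ are bounded in $C^\infty$. By \eqref{eq:Omega}, the metrics
$\Omega$ on $\PP(E,\db')$ are therefore uniformly bounded below and have $C^2$
norm $O(k)$. We identify $E$ with $(E,\db')$ by means of
$B_k^{-1/2}e^\psi e^\eta$. As $\eta$ is parallel, this map and its inverse have
$C^3$ norm at most $Ce^{\sqrt rR}$, and $e^{\sqrt rR}$ is a power of $k$ that
does not depend on $q$. Also $N=O(k^b)$. Hence there is an $a$, independent of
$q$, such that on the fixed manifold $X$ we have $\Omega\ge k^{-a}\Omega_0$,
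$\|\Omega\|_{C^2}\le k^a$ and $N\le k^a$ for $k\gg0$. By Lemma \ref{lem:fields}
we may apply Proposition \ref{prop:criterion} with $\lambda=k^a$, provided we
choose $q\ge ad$.
\end{proof}

\section{Computation of the Chow weight}

Here we do not assume $(\mathcal A)$ or \eqref{eq:stab}. For the corresponding
computation over curves, see Della Vedova-Zuddas \cite{DZ}.

\begin{proposition}\label{prop:weight}
Let $0\ne F\subsetneq E$ be a subbundle and let $k$ be large. If
$(\PP(E),\mathcal L_k)$ is Chow stable (resp.\ semistable), then $\theta_k(F)>0$
(resp.\ $\ge0$).
\end{proposition}

\begin{proof}
Put $G=E/F$. Take $k$ so large that $\mathcal L_k$ is very ample, and $F(k)$ and
$G(k)$ are globally generated with no higher cohomology. Extend a basis
$\sigma_1,\dots,\sigma_{N'}$ of $H^0(F(k))$ to a basis $\sigma_1,\dots,\sigma_N$
of $H^0(E(k))$. Let $A'$ be the projection onto the first $N'$ coordinates, and
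$A=A'-(N'/N)\Id$.

The embedding with image $e^{tA}X$ is given by the sections $e^t\sigma_i$ for
$i\le N'$ and $\sigma_i$ for $i>N'$. Choose a smooth splitting $E=F\oplus G$,
and apply the smooth automorphism that is $e^{-t}$ on $F$ and $1$ on $G$. This
only reparametrises $X$, and turns the sections into
$$\sigma_i\quad(i\le N'),\qquad e^{-t}\sigma_i^F+\sigma_i^G\quad(i>N').$$
As $t\to\infty$ these converge smoothly to a basis of
$H^0(F(k))\oplus H^0(G(k))$. That basis induces a split Fubini-Study metric on
$F(k)\oplus G(k)$, for which $H_{A'}=\hat p$, with $p$ the projection onto
$F(k)$. By Lemma \ref{lem:split},
$$f_A(\infty)=v_k(F)-N'/N=\theta_k(F),$$
and we conclude by Theorem \ref{thm:zhang}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:surface}]
Let $F$ be a proper nonzero subbundle of slope $\mu(E)$, and write
$\ch(F)-\frac{\rk(F)}r\ch(E)=\zeta_1+\zeta_2$ with $\zeta_i\in H^{2i}(B)$. Since
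$\zeta_1.L=0$, this class is unchanged by twisting with $L^k$. By Riemann-Roch
and Gieseker stability,
$$\Gamma:=\frac{\rk(F)}r\chi(E(k))-\chi(F(k))=\frac12\zeta_1.K_B-\zeta_2>0.$$
As $\theta_k$ is linear and vanishes on $E$,
$$\theta_k(F)=\frac{\zeta_1.c_1(E)+2\zeta_2}{(r+2)s_2(E(k))}
+\frac{\Gamma}{\chi(E(k))}.$$
Now $s_2(E(k))\sim\binom{r+1}2(L.L)k^2$ and $\chi(E(k))\sim\frac r2(L.L)k^2$, so
\begin{equation}\label{eq:surface}
\theta_k(F)=\frac{2\big(r(r+3)\Gamma+\zeta_1.(K_B+c_1(E))\big)}
{r(r+1)(r+2)(L.L)}\,k^{-2}+O(k^{-3}).
\end{equation}
The leading coefficient is positive, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Examples}\label{sec:ex}

Let $B=C_1\times C_2$, where the curves $C_i$ have genus $g_i\ge2$, and put
$e=g_1-g_2$. Fix points $P_i\in C_i$, write
$\mathcal O(u,v)=\mathcal O(uP_1)\boxtimes\mathcal O(vP_2)$, and take
$L=\mathcal O(1,1)$. The group $\Aut(B)$ is finite, and the product of the
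constant curvature metrics of area one is a cscK metric in $c_1(L)$.

By the K\"unneth formula $H^1(\mathcal O(1,-1))\neq0$. So for each integer $j$
there is a non-split extension
$$0\to F\to E\to G\to0,\qquad F=\mathcal O(j,-1),\quad G=\mathcal O(j-1,0).$$
Both $F$ and $G$ have slope $j-1$, so $(\mathcal A)$ holds. Since
$\chi(\mathcal O(u,v))=(u+1-g_1)(v+1-g_2)$, we have
$$\chi(G(k))-\chi(F(k))=j-e.$$

Let $S\subset E$ be a rank one subsheaf not contained in $F$. The line bundle
$S^{**}\subset E$ maps nontrivially to $G$. This map is not an isomorphism, as
the extension does not split. So it vanishes on a nonzero effective divisor, and
$\mu(S)<\mu(E)$. It follows that $F$ is the only proper nonzero subbundle of
slope $\mu(E)$, and that
$$E\text{ is Gieseker stable if and only if }j>e.$$

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take $g_1=5$, $g_2=2$ and $j=4$. Then $j>e=3$, so $E$ is Gieseker stable. We
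have $\chi(F(k))=k(k-2)$ and $\chi(G(k))=(k-1)^2$, so
$$\frac{\chi(F(k))}{\chi(E(k))}=\frac12-\frac1{2(2k^2-4k+1)}.$$
The class $t\,c_1(F(k))+(1-t)c_1(G(k))$ has bidegree $(k+3+t,\,k-t)$. So by
\eqref{eq:simplex},
$$v_k(F)=\frac{\int_0^1t(k+3+t)(k-t)\,dt}{\int_0^1(k+3+t)(k-t)\,dt}
=\frac12-\frac2{6k^2+18k-11}.$$
Therefore
$$\theta_k(F)=\frac{-2k^2+34k-15}{2(2k^2-4k+1)(6k^2+18k-11)},$$
which is negative for $k\ge17$. By Proposition \ref{prop:weight},
$(\PP(E),\mathcal L_k)$ is not Chow semistable for large $k$.
\end{proof}

\begin{remark}
The proof of \cite[Lemma 16]{KR} needs the Poincar\'e inequality for $\End(E)$
to hold uniformly along Leung's metrics. Those metrics satisfy the
Hermitian-Einstein equation up to $O(k^{-1})$. If $0\neq F\subsetneq E$ is a
subbundle of slope $\mu(E)$, the Chern-Weil formula then shows that the
orthogonal projection $p$ onto $F$ has $\|\db p\|^2=O(k^{-1})$, whereas
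$\|[p]^0\|$ is a positive constant. So the Poincar\'e constant grows at least
linearly in $k$, and the argument breaks down at this point.
\end{remark}

For general $g_1,g_2,j$, formula \eqref{eq:surface} reads
$$\theta_k(F)=\frac{2j-3e}{12k^2}+O(k^{-3}).$$
Taking $(g_1,g_2,j)=(2,5,-4)$ gives a Gieseker unstable bundle whose
projectivisation is Chow stable for $k\gg0$. So Gieseker stability is neither
sufficient nor necessary.

Finally, the application in \cite{KR} stands. For the bundles of
\cite[Section 5]{KR}, the intersection number in Corollary \ref{cor:surface}
equals $2(g+m)-1>0$ in the notation used there, so their projectivisations are
Chow stable for $k\gg0$. The instability result \cite[Theorem 2]{KR} is
independent of the faulty step, and shows that the same polarised manifolds are
not asymptotically Chow stable.

\end{document}
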